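\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bifurcation diagrams with a singular weight: a short proof]
{A short proof of the classification of bifurcation diagrams for a
Gelfand problem with a singular weight in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumagai classified the radial bifurcation diagrams of a Gelfand problem
with a logarithmically singular weight in the unit disc, for exponential
and power nonlinearities. The curve turns once, infinitely often, or never.

We give a short self-contained proof. In the first case $\log\lambda$ is a
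concave function of a scaling parameter. The other two cases are
distinguished by the sign of the coefficient in one linear equation. No
singular solution, Hardy inequality or phase portrait is needed. The proof
also shows that $\lambda$ is always a function of the maximum of the
solution, which was left open in the oscillating case.
\end{abstract}
\keywords{Gelfand problem, Singular weight, Bifurcation diagram, Turning points}
\subjclass[2020]{Primary 35J61, 35B32; Secondary 34C10}
\maketitle

\section{Introduction}
Let $B_1$ be the unit disc in $\mathbb{R}^2$ and let $k>0$. This note
concerns the problem
\begin{equation}\label{gelfand}
-\Delta u=\lambda V_k(|x|)f(u)\ \text{ in }B_1,\qquad
u>0\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1,
\end{equation}
where $\lambda>0$, $f(u)=e^u$ or $f(u)=(1+u)^p$ with $p>1$, and
\[
V_k(r)=\frac{1}{r^2(\log(e/r))^{2+k}}.
\]
As in \cite{Ku}, a \emph{radial solution} is a pair $(\lambda,u)$ with
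$u=u(r)\in C^0[0,1]\cap C^2(0,1]$ which satisfies \eqref{gelfand}, the
equation being imposed for $r>0$. We put $\alpha=u(0)$. The pairs
$(\lambda,\alpha)$ form the \emph{bifurcation diagram}. We shall see that
it is a graph $\lambda=\lambda(\alpha)$ over $(0,\infty)$ starting at
$(0,0)$. Such a graph is said to be of
\begin{itemize}
\item \emph{Type $0$} if $\lambda'>0$ on some interval $(0,\alpha_0)$,
$\lambda'<0$ on $(\alpha_0,\infty)$, and $\lambda\to0$ as $\alpha\to\infty$;
\item \emph{Type I} if $\lambda\to\lambda_*\in(0,\infty)$ as
$\alpha\to\infty$ and $\lambda-\lambda_*$ changes sign infinitely often, so
that the curve turns infinitely often around $\lambda_*$;
\item \emph{Type II} if $\lambda'>0$ everywhere and
$\lambda\to\lambda_*\in(0,\infty)$ as $\alpha\to\infty$.
\end{itemize}

\subsection{Classical case}
The three types were found by Joseph and Lundgren \cite{JL} for the
unweighted problem in the unit ball of $\mathbb{R}^N$, through a phase plane
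analysis. For $f(u)=e^u$ they correspond to $N=2$, $3\le N\le9$ and
$N\ge10$. Brezis and V\'azquez \cite{BV} related Type II to the stability of
a singular solution and to the Hardy inequality. Jacobsen and Schmitt
\cite{JS} treated the exponential nonlinearity for more general radial
operators.

The shortest treatment of the classical problem known to us is Korman's
\cite{K14,K18}. Following Pelesko \cite{Pe}, he expresses the whole curve
through one \emph{generating solution}, and he obtains infinitely many turns
by Sturm comparison. The absence of turns is harder to reach in that
approach. For $|x|^ae^u$ with $N\ge10+4a$, the argument of \cite{K14} gives
at most two turns, and it excludes them for $a=0$ with the help of a
numerical computation.

\subsection{Weighted case}
Kumagai \cite{Ku} discovered that all three types occur for \eqref{gelfand}.
The relevant exponents are
\begin{equation}\label{exponents}
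p_c=2k+1,\qquad
p^+_{\mathrm{JL}}=
\begin{cases}
1+\dfrac{2k}{1-k-\sqrt{k(k+2)}}&\text{if }k<\frac14,\\[2mm]
\infty&\text{if }k\ge\frac14 .
\end{cases}
\end{equation}
We first describe the set of solutions and then classify the diagrams.

\begin{theorem}\label{curve}
Let $k>0$, and let $f(u)=e^u$ or $f(u)=(1+u)^p$ with $p>1$. For each
$\alpha>0$, problem \eqref{gelfand} has exactly one radial solution
$(\lambda(\alpha),u)$ with $u(0)=\alpha$. It is decreasing in $r$, so that
$\alpha=\|u\|_{L^\infty(B_1)}$. The function $\lambda(\alpha)$ is analytic
on $(0,\infty)$ and tends to $0$ as $\alpha\to0$.
\end{theorem}

\begin{theorem}\label{mainexp}
For $f(u)=e^u$, the diagram is of
\begin{itemize}
\item[(i)] Type I if $k>\frac14$,
\item[(ii)] Type II if $0<k\le\frac14$.
\end{itemize}
In both cases $\lambda_*=k$.
\end{theorem}

\begin{theorem}\label{mainpow}
For $f(u)=(1+u)^p$ and $k>0$, the diagram is of
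\begin{itemize}
\item[(i)] Type $0$ if $1<p\le p_c$,
\item[(ii)] Type I if $p_c<p<p^+_{\mathrm{JL}}$,
\item[(iii)] Type II if $p\ge p^+_{\mathrm{JL}}$.
\end{itemize}
In the last two cases $\lambda_*=\theta(1-\theta)$, where
$\theta=\frac{k}{p-1}$.
\end{theorem}

These statements contain the main theorems of \cite{Ku}, namely Theorems 1.5
and 1.6 there. They say slightly more: \cite{Ku} assumes $p>k+1$, and it
obtains the global parameterization by $\alpha$ only for Types $0$ and II.

\begin{remark}
In the arXiv text of \cite{Ku}, the formula for $p^+_{\mathrm{JL}}$ lacks the
summand $1$. This is a misprint, since it would give
$p^+_{\mathrm{JL}}=\frac13$ for $k=\frac1{12}$. The proofs in \cite{Ku} use
the root $p>p_c$ of $p\theta(1-\theta)=\frac14$, which is the number in
\eqref{exponents}.
\end{remark}

Our proof shortens that of \cite{Ku} at four points.
\begin{enumerate}
\item The monotonicity of $\alpha$ along the curve is simply the
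monotonicity of the generating solution. This replaces three stability
arguments for the linearized problem, one of which involves a first
eigenvalue.
\item The limit $\lambda\to\lambda_*$ comes directly from the energy. This
replaces the upper and lower estimates for singular solutions, the
uniqueness theorem for them, and a compactness argument.
\item Type II holds because a positive convex function which tends to $0$ at
$-\infty$ cannot return to $0$. This replaces the critical Hardy inequality,
the stability of the singular solution, and the separation of solutions.
\item Type $0$ follows from one inequality, $(\log\lambda)''\le-c\lambda$ in
the scaling parameter. This replaces the case analysis of the orbit, and it
treats $p<p_c$ and $p=p_c$ together.
\end{enumerate}
Beyond calculus and basic facts on ordinary differential equations, we use
only the contraction principle and Sturm's comparison theorem.

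The individual tools are known, and our contribution is the way they are
combined. The generating solution is taken from \cite{Pe,K14}. The variable
$t$ (up to sign), the Emden--Fowler equations and their energies are in
\cite{Ku}, and the Sturm argument for Type I is that of \cite{K14,Ku}.
Convexity of the nonlinearity was used to compare regular and singular
solutions by Wang \cite{Wa} and in \cite{K14}. Point (3) is a version of that
idea. It avoids the numerical step of \cite{K14} because the comparison
starts at $t=-\infty$. The Pohozaev function behind (4) is standard in the
study of radial solutions and of their logarithmic derivatives. In
\cite{K18} it gives the positivity of the generating solution.

We also note that $s=(\log(e/r))^{-k/2}$ turns the radial equation in
\eqref{gelfand} into
\[
u_{ss}+\frac{n-1}{s}u_s+\frac{4\lambda}{k^2}f(u)=0,\qquad n=2+\frac2k .
\]
Sano and Takahashi \cite{ST} used this kind of substitution for Hardy
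inequalities. It explains the analogy with \cite{JL}; for instance,
$k=\frac14$ means $n=10$. As a proof it would only move the work to the
classical problem in a real dimension $n$, and we do not use it.

Section \ref{secexp} treats the exponential nonlinearity. Its two auxiliary
results are stated so that they also apply to the power nonlinearity in
Section \ref{secpow}. The Appendix records some by-products which are not
needed for the theorems.

\section{The exponential case}\label{secexp}
Put $t=-\log\log(e/r)$ and $U(t)=u(r)$, so that $0<r\le1$ corresponds to
$t\le0$. Since $r\partial_r=e^t\partial_t$, we have
$r^2\Delta u=e^{2t}(U''+U')$, while $r^2V_k=e^{(2+k)t}$. Hence, for either
nonlinearity, the radial solutions with $u(0)=\alpha$ correspond to the
solutions of
\begin{equation}\label{eqU}
U''+U'+\lambda e^{kt}f(U)=0\quad(t\le0),\qquad U(-\infty)=\alpha,\qquad U(0)=0
\end{equation}
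which are positive for $t<0$.

\subsection{The generating solution}
\begin{lemma}\label{gen}
Let either $g(s)=e^s$ and $v_0=0$, or $g(s)=\max\{s,0\}^p$ and $v_0=1$. Then
\begin{equation}\label{eqv}
v''+v'+e^{kt}g(v)=0,\qquad v(-\infty)=v_0
\end{equation}
has a solution $v\in C^2(\mathbb{R})$, and every solution on a half-line
$(-\infty,\tau]$ is a restriction of $v$. Moreover, $-e^{kt}\le v'(t)<0$ for
all $t$, and $g(v(t))\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For a bounded continuous function $y$ on $(-\infty,\tau]$, set
\[
\Phi y(t)=v_0-\int_{-\infty}^t(1-e^{s-t})e^{ks}g(y(s))\,ds .
\]
Then $\Phi y\le v_0$, $\Phi y(-\infty)=v_0$ and
$(\Phi y)''+(\Phi y)'=-e^{kt}g(y)$. So fixed points of $\Phi$ solve
\eqref{eqv}. Conversely, if $y$ solves \eqref{eqv}, then $y-\Phi y$ has the
form $A+Be^{-t}$ and tends to $0$ at $-\infty$, so $y=\Phi y$.

Let $M$ be a Lipschitz constant of $g$ on $(-\infty,v_0]$. On the bounded
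continuous functions $y\le v_0$, the map $\Phi$ is a contraction with
constant $\frac12$ for the norm $\sup_t|y(t)|\exp(-2Me^{kt}/k)$, which is
equivalent to the supremum norm. Thus there is exactly one solution on each
half-line, and these solutions define $v$.

The bounds on $v'$ follow from $0\le g(v)\le g(v_0)=1$ and
\[
v'(t)=-\int_{-\infty}^te^{s-t}e^{ks}g(v(s))\,ds .
\]
If the nonincreasing function $g(v(t))$ had a positive limit, this formula
would give $v\to-\infty$ and hence $g(v)\to0$, a contradiction.
\end{proof}

In the rest of this section, $v$ denotes the solution for $g(s)=e^s$.

\begin{proof}[Proof of Theorem \ref{curve} for $f(u)=e^u$]
Given $\lambda,\alpha>0$, define $\tau$ by $e^{k\tau}=\lambda e^\alpha$ and
write $U(t)=\alpha+y(t+\tau)$. The first two conditions in \eqref{eqU} say
that $y$ solves \eqref{eqv} on $(-\infty,\tau]$, that is, $y=v$. The third
then reads $\alpha=-v(\tau)$. Since $v'<0$, such a $U$ is decreasing, and
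positive for $t<0$. So the radial solutions correspond exactly to the numbers
$\tau\in\mathbb{R}$, through
\[
\alpha=-v(\tau),\qquad \lambda=\Lambda(\tau):=e^{k\tau+v(\tau)} .
\]
The function $v$ is analytic because it solves an analytic equation. By
Lemma \ref{gen}, $\tau\mapsto\alpha$ is therefore an increasing analytic
diffeomorphism of $\mathbb{R}$ onto $(0,\infty)$. Finally,
$\Lambda(-\infty)=0$.
\end{proof}

The type of the diagram can thus be read off from the function $\Lambda$.

\subsection{An Emden--Fowler type equation}
The next proposition gives Types I and II for both nonlinearities.

\begin{proposition}\label{damped}
Let $b>0$, let $J$ be an open interval containing $w_*$, and let
$H\in C^2(J)$. Suppose that $h=H'$ is convex and that $h(s)$ has the sign of
$s-w_*$. Let $w\colon(-\infty,T)\to J$ solve
\begin{equation}\label{eqw}
w''+bw'+h(w)=0,
\end{equation}
where either $T=\infty$ or $w$ tends to an endpoint of $J$ as $t\to T$. Put
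$E=\frac12(w')^2+H(w)$ and assume that
\begin{itemize}
\item[(a)] near $t=-\infty$, $w<w_*$ and $w'$ is bounded;
\item[(b)] the set $K=\{s\in J:H(s)\le E(t_0)\}$ is compact for some $t_0<T$.
\end{itemize}
Then $T=\infty$ and $(w,w',w'')\to(w_*,0,0)$ as $t\to\infty$. Moreover,
\begin{itemize}
\item[(i)] if $4h'(w_*)>b^2$, then $w-w_*$ changes sign infinitely often;
\item[(ii)] if $4h'(w_*)\le b^2$, then $w'>0$ on $\mathbb{R}$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $E'=-b(w')^2\le0$, we have $w(t)\in K$ for $t\ge t_0$. Hence
$T=\infty$, $E$ has a finite limit, and $w'$ is bounded on $[t_0,\infty)$.
By \eqref{eqw}, so are $w''$ and $w'''$. Now if a function $\phi$ has a
finite limit at $\infty$ and $\phi''$ is bounded, then $\phi'\to0$
(Barbalat's lemma), because
\[
|\phi'(t)|\le\varepsilon^{-1}|\phi(t+\varepsilon)-\phi(t)|
+\varepsilon\sup|\phi''|\qquad\text{for every }\varepsilon>0 .
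\]
Taking $\phi=E$ gives $w'\to0$, and then taking $\phi=w'$ gives $w''\to0$.
Thus $h(w)\to0$. As $w_*$ is the only zero of $h$ in the compact set $K$, we
get $w\to w_*$.

By \eqref{eqw}, the function $z=e^{bt/2}(w_*-w)$ satisfies
\begin{equation}\label{eqz}
z''=\Big(\frac{b^2}{4}-q(t)\Big)z,\qquad
q(t)=\int_0^1h'\big(w_*+s(w(t)-w_*)\big)\,ds .
\end{equation}
By (a), $z>0$ near $-\infty$ and $w=O(|t|)$ there, so $z$, $z'$ and
$e^{bt}w'$ tend to $0$ as $t\to-\infty$.

(i) Since $q(t)\to h'(w_*)$ as $t\to\infty$, there is $\omega>0$ such that
$q-b^2/4\ge\omega^2$ for large $t$. By Sturm's comparison theorem, $z$
vanishes in every closed interval of length $\pi/\omega$ on which this
inequality holds. The zeros are simple, because $z$ is a nontrivial solution
of the linear equation \eqref{eqz}.

(ii) Let $(-\infty,t_1)$ be the largest half-line on which $z>0$. There
$w<w_*$, so the convexity of $h$ gives $q\le h'(w_*)\le b^2/4$. Hence
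$z''\ge0$, and so $z'\ge0$, on $(-\infty,t_1)$. A positive nondecreasing
function cannot vanish at $t_1$, so $t_1=\infty$. Consequently
$(e^{bt}w')'=-e^{bt}h(w)>0$ on $\mathbb{R}$, and integration from $-\infty$
gives $w'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexp}]
The function $w=\log\Lambda=kt+v$ satisfies
\[
w''+w'+e^w-k=0\quad\text{on }\mathbb{R}.
\]
This is \eqref{eqw} with $b=1$, $J=\mathbb{R}$, $H(s)=e^s-ks$ and
$w_*=\log k$. Condition (a) holds because $w\to-\infty$ and $w'\to k$ as
$t\to-\infty$. Condition (b) holds because $H(s)\to\infty$ as
$|s|\to\infty$. Since $e^{w_*}=h'(w_*)=k$, the theorem follows from
Proposition \ref{damped}.
\end{proof}

\section{Power case}\label{secpow}
\subsection{The generating solution}
From now on, $v$ is the solution in Lemma \ref{gen} for
$g(s)=\max\{s,0\}^p$. Let $T$ be its zero, with $T=\infty$ if there is none.
By Lemma \ref{gen}, $v$ is a decreasing diffeomorphism of $(-\infty,T)$ onto
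$(0,1)$. On this interval it solves
\begin{equation}\label{eqvp}
v''+v'+e^{kt}v^p=0,
\end{equation}
and so it is analytic there.

\begin{proof}[Proof of Theorem \ref{curve} for $f(u)=(1+u)^p$]
Define $\tau$ by $e^{k\tau}=\lambda(1+\alpha)^{p-1}$ and write
$1+U(t)=(1+\alpha)y(t+\tau)$ with $y>0$. As in the exponential case,
\eqref{eqU} says that $y=v$ on $(-\infty,\tau]$ and $(1+\alpha)v(\tau)=1$,
and then $U$ is decreasing. So the radial solutions correspond exactly to the
numbers $\tau<T$, through
\[
\alpha=\frac1{v(\tau)}-1,\qquad
\lambda=\Lambda(\tau):=e^{k\tau}v(\tau)^{p-1}.
\]
Here $\tau\mapsto\alpha$ is an increasing analytic diffeomorphism of
$(-\infty,T)$ onto $(0,\infty)$, and $\Lambda(-\infty)=0$.
\end{proof}

\subsection{A concavity inequality}
\begin{proof}[Proof of Theorem \ref{mainpow} {\rm(i)}]
On $(-\infty,T)$, consider the Pohozaev function
\[
P=e^t\Big((v')^2+vv'+\frac{2}{p+1}e^{kt}v^{p+1}\Big).
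\]
By Lemma \ref{gen} and \eqref{eqvp},
\begin{equation}\label{poh}
P(-\infty)=0,\qquad P'=\frac{2k+1-p}{p+1}\,e^{(k+1)t}v^{p+1}.
\end{equation}
Thus $P\ge0$ for $p\le p_c$, that is,
$(v')^2+vv'\ge-\frac2{p+1}\Lambda v^2$. For
$\ell=\log\Lambda=kt+(p-1)\log v$, equation \eqref{eqvp} now gives
\begin{equation}\label{concave}
\ell''=-(p-1)\Big(\Lambda+\frac{(v')^2+vv'}{v^2}\Big)
\le-\frac{(p-1)^2}{p+1}\,e^{\ell}<0 .
\end{equation}

We know that $\ell\to-\infty$ as $t\to-\infty$, and we claim the same as
$t\to T$. If $T<\infty$, this follows from $v(T)=0$. Let $T=\infty$. If
$\ell'\ge0$ everywhere, then \eqref{concave} bounds $\ell''$ above by a
negative constant on $[0,\infty)$, which is absurd. So $\ell'<0$ somewhere,
and the claim follows by concavity.

Therefore the strictly decreasing function $\ell'$ has exactly one zero, and
$\Lambda\to0$ as $t\to T$. This is Type $0$.
\end{proof}

\subsection{An Emden--Fowler type equation}
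\begin{proof}[Proof of Theorem \ref{mainpow} {\rm(ii)} and {\rm(iii)}]
Let $p>p_c$, so that $0<\theta<\frac12$, and put
$\lambda_*=\theta(1-\theta)$. By \eqref{eqvp}, the function
$w=\Lambda^{1/(p-1)}=e^{\theta t}v$ satisfies
\[
w''+(1-2\theta)w'+w^p-\lambda_*w=0\quad\text{on }(-\infty,T),
\]
and $w(T)=0$ if $T<\infty$. This is \eqref{eqw} with $J=(0,\infty)$ and
\[
b=1-2\theta>0,\qquad H(s)=\frac{s^{p+1}}{p+1}-\frac{\lambda_*s^2}{2},\qquad
w_*^{p-1}=\lambda_* .
\]
As $t\to-\infty$ we have $w,w'\to0$, which gives (a) and $E(-\infty)=0$.
Since $w>0$, it is not constant on any half-line $(-\infty,t_0]$, so
$E(t_0)=-b\int_{-\infty}^{t_0}(w')^2\,dt<0$. This gives (b), because
$H(0+)=0$ and $H(\infty)=\infty$.

By Proposition \ref{damped}, $\Lambda\to\lambda_*$, and the diagram is of
Type II if $b^2\ge4h'(w_*)$ and of Type I otherwise. Now
$h'(w_*)=(p-1)\lambda_*=k(1+b)/2$, so
\[
b^2-4h'(w_*)=(b-k)^2-k(k+2).
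\]
As $b>0$, this is nonnegative exactly when $b\ge k+\sqrt{k(k+2)}$, that is,
when
\[
\frac{2k}{p-1}\le1-k-\sqrt{k(k+2)} .
\]
The right-hand side is positive if and only if $k<\frac14$. So the last
inequality is equivalent to $p\ge p^+_{\mathrm{JL}}$.
\end{proof}

\section{Appendix}
The parameter $\beta$ of \cite{Ku} equals $k\tau$ in the exponential case and
$e^{\theta\tau}$ in the power case. We recover here the further properties of
the curve that are stated there. The results of \cite{Ku} on the uniqueness
and Morse index of singular solutions, and on intersections of solutions, are
neither used nor reproved in this note.

\begin{proposition}
\leavevmode
\begin{itemize}
\item[(i)] Every radial solution lies in $H^1_0(B_1)$ and is a weak solution.
\item[(ii)] In the power case, $T<\infty$ if and only if $p<p_c$.
\item[(iii)] For Types I and II, as $\alpha\to\infty$, the solution $u$
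converges in $C^2_{\mathrm{loc}}(0,1]$ to $k\log\log(e/r)$ in the exponential
case and to $(\log(e/r))^\theta-1$ in the power case.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $U'$ is bounded, the integral
$\int_{B_1}|\nabla u|^2\,dx=2\pi\int_{-\infty}^0e^t(U')^2\,dt$ is finite, and
$ru_r=e^tU'\to0$ as $r\to0$. As $V_k\in L^1(B_1)$, we obtain the weak
formulation by integrating by parts outside a small disc and shrinking the
disc.

(ii) We have seen that $T=\infty$ for $p>p_c$. For $p=p_c$, \eqref{poh} gives
$P\equiv0$, whereas a finite $T$ would give $P(T)=e^Tv'(T)^2>0$. Let $p<p_c$,
so that $\theta>\frac12$, and suppose that $T=\infty$. The function $v'+v$
decreases by \eqref{eqvp}. It cannot become negative, since $v'$ would then
stay below a negative constant. Hence $v'(v'+v)\le0$ and
\[
P\le\frac2{p+1}\,e^{(1-2\theta)t}\Lambda^{\frac{p+1}{p-1}}\to0
\quad\text{as }t\to\infty .
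\]
But $P$ is positive and increasing by \eqref{poh}, a contradiction.

(iii) In the two cases we have, respectively,
\[
U(t)=w(t+\tau)-w(\tau)-kt,\qquad
1+U(t)=e^{-\theta t}\,\frac{w(t+\tau)}{w(\tau)} .
\]
Let $\tau\to\infty$ and apply Proposition \ref{damped}.
\end{proof}

\end{document}
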